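\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\pagestyle{plain}

\title{\large{K3 Triple Planes of Picard Rank One}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degree of irrationality of a K3 surface is not determined by its Picard lattice. With one genus left undecided, we find all genera in which a K3 surface of Picard rank one can have degree of irrationality three.
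\end{abstract}
\maketitle

\section{Introduction}

The {\em degree of irrationality} $\irr(S)$ of a complex projective surface $S$ is the least degree of a dominant rational map $S\dashrightarrow\PP^2$ (see \cite{bdelu}, \cite{primer}). A map of degree three exhibits $S$, birationally, as a {\em triple plane}. We study such maps when $S$ is a K3 surface with $\Pic(S)=\ZZ L$, where $L$ is ample and $L^2=2g-2$. The integer $g$ is the {\em genus} of $S$.

In the neighboring cases that are understood, the existence of a map of low degree can be read from a lattice. Bejleri, Chen, Church and DeVleming characterized the K3 surfaces with $\irr=2$ by their Picard lattices. They also showed that the loci defined by the gonality of smooth curves in a multiple of the polarization are of Noether--Lefschetz type \cite{bccd}. For abelian surfaces, Martin found a lattice obstruction to maps of degree three \cite{martin}. Huang, Jiang and Yang then proved that $\irr=3$ if there is a polarization of type $(1,1)$, $(1,2)$, $(1,3)$ or $(1,6)$, and that $\irr=4$ otherwise \cite{hjy}. These results raise the question of whether the Picard lattice of a K3 surface determines its degree of irrationality.

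The closest earlier work concerns the invariant $\irr_L(S)\geq\irr(S)$, in which only maps given by nets in $|L|$ are allowed. Moretti constructed maps of degree three in genus $6$ \cite{moretti}, adding to the classical ones in genera $3$ and $4$. Moretti and Rojas proved that $\irr(S)\leq4$ for $g\leq 14$. They showed that $\irr_L(S)=4$ for every $S$ of Picard rank one and genus $8$, and for very general $S$ of genus $7$, $9$ or $11$ \cite[Theorems A, B and Corollary C]{mr}. In genus $9$ they observed that a net of degree three would force a curve with a triple point on a dual quartic surface.

We answer the question in the negative. A local and then a global analysis of triple covers reduce every map of degree three, in any linear system, to a short numerical list. We then realize these numerical types by deforming cyclic triple covers to non-Galois ones. The full statement is Theorem \ref{maintheorem}; its principal content is the following.

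\tpoint{Main Theorem}{\em K3 surfaces of Picard rank one with degree of irrationality three exist in the genera
\[ g=3,\ 4,\ 6,\ 8,\ 9,\ 10,\ 12,\ 16,\ 17,\ 19,\ 20,\ 23,\ 28, \]
and in no other genus except possibly $g=63$. Among K3 surfaces with Picard lattice $\langle16\rangle$, both $\irr=3$ and $\irr=4$ occur.}

\section{Preliminary Analysis}
\label{prelim}

In Sections \ref{prelim}--\ref{global}, $S$ is a K3 surface with $\Pic(S)=\ZZ L$ and $L^2\geq8$. We fix a rational map $S\dashrightarrow\PP^2$ of degree three.

A {\em model} is a smooth projective surface $Y$ with a birational map to this $\PP^2$. Let $X^0$ be the normalization of $Y$ in $\mathbb{C}(S)$, and let $X$ be the minimal resolution of $X^0$. We have morphisms
\[ S\xleftarrow{\ \pi\ }X\xrightarrow{\ f\ }Y, \]
where $\pi$ is a composition of $n=n(Y)$ blow-ups. Let $E_1,\dots,E_n$ be the total transforms of their exceptional curves, and write $L$ for $\pi^*L$. Then $L,E_1,\dots,E_n$ is an orthogonal basis of $\Pic(X)$, and $K_X=\sum E_i$. A curve on $X$ will be called {\em exceptional} if $\pi$ contracts it.

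The cover $X^0\to Y$ is finite and flat, and the trace gives $f_*\Oh_X=\Oh_Y\oplus\E^\vee$ with $\E$ locally free of rank two \cite{miranda}. Put $\delta=c_1(\E)$. The branch divisor is $B=B_1+2B_2\sim2\delta$, where the reduced curves $B_1$ and $B_2$ carry the simple and the total ramification. Define
\[ P=\delta+3K_Y,\qquad \nu=\nu(Y)=\tfrac12P\cdot(P-K_Y). \]
The ramification formula gives $f_*K_X=3K_Y+B=2P-3K_Y$. For $D\in\Pic(Y)$ write $f^*D=a(D)L-\sum m_i(D)E_i$. Then
\begin{align}
\sum m_i(D)&=(2P-3K_Y)\cdot D,\label{linear}\\
a(D)a(D')L^2&=3D\cdot D'+\sum m_i(D)m_i(D').\label{quadratic}
\end{align}

We will use two elementary observations throughout. First, a non-exceptional irreducible curve $C\subset X$ has class $bL-\sum c_iE_i$ with $b\geq1$ and $c_i\geq0$, and $K_X\cdot C=\sum c_i$. Hence all $(-1)$-curves and $(-2)$-curves are exceptional, and a $(-2)$-curve has class $E_i-E_j$.

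Second, since $X\to X^0$ is minimal, $K_X$ is nonnegative on every curve contracted by $f$. Each $E_i$ contains a $(-1)$-curve, which $f$ therefore does not contract. So $m_i(D)\geq1$ for ample $D$, while $m_i(D)\geq0$ for nef $D$.

\tpoint{Lemma}\label{identity}{\em There is a model for which $X^0$ is smooth. For any such model, $n=3-\nu$.}

\begin{proof}
The first assertion is the canonical resolution of a triple cover \cite{tan}, which we recall. Blow up until $B$ has simple normal crossing support. At a node, the two local monodromies $\alpha,\beta\in S_3$ are nontrivial and commute. The exceptional curve over the node has monodromy $\alpha\beta$. If $\alpha\beta=1$, one blow-up separates the branches. Otherwise $\alpha=\beta$ has order three, and one blow-up produces two nodes of the previous kind. We may thus make the support of $B$ smooth, and then $X^0$ is smooth.

A Gorenstein triple cover embeds in $\PP(\E)$ as a divisor of class $3\xi-\delta$, and the tautological class $\xi$ restricts to $K_{X/Y}$ \cite{ce}. Writing $K=K_Y$, we obtain the formulas of \cite{miranda}:
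\begin{align*}
K_X^2&=(\xi+K)^2(3\xi-\delta)=3K^2+4K\delta+2\delta^2-3c_2(\E),\\
\chi(\Oh_X)&=3+\tfrac12\delta(\delta+K)-c_2(\E).
\end{align*}
Here $K_X^2=-n$ and $\chi(\Oh_X)=2$. Eliminating $c_2(\E)$ gives
\[ -n=\tfrac12(\delta+3K)(\delta+2K)-3=\nu-3. \qedhere \]
\end{proof}

Faenzi, Polizzi and Vall\`es combined these formulas with adjunction to bound the general triple planes with $p_g=q=0$ \cite{fpv}. We cannot assume that the branch curve is general, so we must follow the identity through contractions of $Y$.

\section{Local Analysis}
\label{local}

Let $Y'\to Y$ be a morphism of models contracting one $(-1)$-curve $\Gamma$ to a point $y$. Objects attached to $Y'$ carry a prime. Put $p=P'\cdot\Gamma$, and assume $p\leq0$. Since $P'$ pushes forward to $P$, we have
\begin{equation}\label{nuchange}
\nu(Y)=\nu(Y')+\tfrac12p(p+1).
\end{equation}
The induced morphism $q:X'\to X$ is a composition of $r=n(Y')-n(Y)$ blow-ups, with total exceptional divisors $G_1,\dots,G_r$. Let $Z=f'^*\Gamma$ and $W=q_*Z$. The components of $W$ are exactly the curves of $X$ lying over $y$.

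The connected components $Z_x$ of $Z$ correspond to the points $x\in X^0$ over $y$. If $d_x$ is the local degree of $X^0\to Y$ at $x$, then $f'_*Z_x=d_x\Gamma$ and $Z_x^2=-d_x$. If $d_x=1$, then $X^0$ is smooth at $x$, so $q$ contracts all of $Z_x$.

\tpoint{Lemma}\label{onestep}{\em We have $Z=q^*W+\sum G_j$, and
\[ W^2=r-3,\qquad K_X\cdot W=2p+3+r. \]
Moreover $r\geq\frac12p(p+1)$, with equality if every component of $W$ is exceptional.}

\begin{proof}
Write $Z=q^*W+\sum a_jG_j$, so that $a_j=-\Gamma\cdot f'_*G_j$. Each $G_j$ contains a $(-1)$-curve, which must dominate $\Gamma$. Hence $a_j\geq1$. Since $-3=W^2-\sum a_j^2$ and $W^2\leq0$, every $a_j$ equals $1$. The two formulas now follow from $Z^2=-3$ and $K_{X'}\cdot Z=2p+3$.

In particular $r\leq3$. The inequality $K_X\cdot W\geq0$ gives $p\geq-3$. It also gives $r=3$ when $p=-3$, and $r\geq1$ when $p=-2$. Thus $r\geq\frac12p(p+1)$.

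If $W=0$, then $(p,r)=(-3,3)$. If $W$ is nonzero and exceptional, then $p_a(W)\leq0$, because $W$ contracts to smooth points of $S$. But $p_a(W)=p+r+1$, so $(p,r)$ is $(-2,1)$ or $(-1,0)$. Equality holds in all three cases.
\end{proof}

\tpoint{Lemma}\label{badstep}{\em Suppose that $f'$ contracts only exceptional curves, but that $W$ has a non-exceptional component $C$. Then $(p,r)=(0,1)$ and $L^2\in\{8,10,14\}$, and $C=L-\sum c_iE_i$ with $\sum c_i\leq4$.}

\begin{proof}
Let $D$ be a component of $W$, with strict transform $D'$ on $X'$. Then
\[ W\cdot D=-\deg(D'\to\Gamma)-\sum G_j\cdot D'\leq0, \]
where the degree is zero if $f'$ contracts $D'$. By hypothesis the degree is positive for $D=C$.

Since $W\neq0$, we have $r\leq2$. Suppose $r=2$, so that $W^2=-1$. Then $C$ has multiplicity one in $W$ and degree one over $\Gamma$, all other components have degree zero, and no center of $q$ lies on $W$. The connected component of $Z$ containing the strict transform of $C$ therefore has $d_x=1$. This is impossible, since $q$ does not contract it. So $r\leq1$, and $K_X\cdot W\leq4$.

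Write $C=bL-\sum c_iE_i$. Since $C^2<0$,
\[ \sum c_i=K_X\cdot C\leq K_X\cdot W,\qquad 8\leq b^2L^2<\sum c_i^2\leq(K_X\cdot W)^2. \]
It follows that $p=0$, $b=1$ and $L^2\leq14$. It remains to exclude two cases:
\begin{itemize}
\item[(i)] $r=0$. Then $L^2=8$, the only nonzero $c_i$ is $3$, and $C^2=-1$.
\item[(ii)] $r=1$ and $L^2=12$. Then the only nonzero $c_i$ is $4$, and $C^2=-4$.
\end{itemize}
In both cases $K_X\cdot C=K_X\cdot W$. So $C$ has multiplicity one in $W$, and any other component $D$ is a $(-2)$-curve, of class $E_i-E_j$. If $C\cdot D$ were nonzero it would equal $3$ in case (i) and $4$ in case (ii), giving $(C+D)^2>0$. Hence $C$ is a connected component of $W$. In case (i) we have $W=Z$, and again find a component with $d_x=1$. In case (ii) we find $-2=W^2\leq C^2=-4$.
\end{proof}

\tpoint{Corollary}\label{goodmodel}{\em There is a model $Y$ such that $P\cdot\Gamma\geq1$ for every $(-1)$-curve $\Gamma\subset Y$, and such that one of the following holds:
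\begin{itemize}
\item[(I)] $n=3-\nu$, and $f$ contracts only exceptional curves;
\item[(II)] $n\leq2-\nu$, $L^2\in\{8,10,14\}$, and $f$ contracts an irreducible curve of class $L-\sum c_iE_i$ with $\sum c_i\leq4$.
\end{itemize}}

\begin{proof}
Start with the model of Lemma \ref{identity}, and contract $(-1)$-curves with $P\cdot\Gamma\leq0$ until none remain. By \eqref{nuchange} and Lemma \ref{onestep}, the number $3-\nu-n$ never decreases, and it stays zero while $f$ contracts only exceptional curves. If a non-exceptional curve is ever contracted, Lemma \ref{badstep} applies to the first such step. There $3-\nu-n$ increases by one. Later steps do not increase the canonical degree $\sum c_i$ of that curve.
\end{proof}

\section{Global Analysis}
\label{global}

In this section we assume in addition that $L^2\notin\{10,14,18\}$. These are the genera $6$, $8$ and $10$, all of which will occur. Fix a model as in Corollary \ref{goodmodel}. Write $K=K_Y$, and let $\rho=10-K^2$ be the Picard number of $Y$. Our aim is to show that $Y=\PP^2$.

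\tpoint{Lemma}\label{ruling}{\em Let $F$ be the fiber class of a ruling of $Y$. Then some $m_i(F)$ is odd, and $P\cdot F\geq0$.}

\begin{proof}
Apply \eqref{quadratic} to $F$ and a section. Since $L^2$ is even, some $m_i(F)$ is odd. Also
\[ \sum m_i(F)=2P\cdot F+6,\qquad \sum m_i(F)^2=a(F)^2L^2. \]
If $P\cdot F<0$, the nonzero $m_i(F)$ form one of the vectors $(1,1)$, $(1,1,1,1)$, $(2,1,1)$, $(3,1)$. Then $L^2\in\{2,4,6,10\}$, contrary to our assumptions.
\end{proof}

\tpoint{Lemma}\label{negative}{\em Let $C\subset Y$ be an irreducible curve with $C^2<0$ and $P\cdot C<0$. Then $C$ is a $(-2)$-curve contained in $B$, and $P\cdot C=-1$.

Let $b_j$ be the number of such curves in $B_j$. The kernel of $f_*$ on $\Pic(X)_{\mathbb{Q}}$ contains a subspace of dimension at least $b_1+\frac12b_2$. In case {\rm(I)} this subspace is orthogonal to $L$.}

\begin{proof}
The divisor $\frac12B$ is effective with coefficients at most one. Therefore
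\begin{equation}\label{adjunction}
0>P\cdot C\geq3K\cdot C+C^2=6p_a(C)-6-2C^2.
\end{equation}
So $C$ is a $(-1)$-curve or a $(-2)$-curve, and the choice of $Y$ excludes the former. Now $\frac12B\cdot C=P\cdot C$ is a negative integer, so $C\subset B$.

Suppose $C\subset B_1$. Then $P\cdot C=-1$, and $C$ is disjoint from the rest of $B$. Thus $f^*C=2C'+C''$, where $C'$ is a $(-1)$-curve and $C''$ is a disjoint $(-2)$-curve. Both are exceptional, and $C'-C''$ lies in $\ker f_*$.

Suppose $C\subset B_2$. Its reduced preimage in $X^0$ has self-intersection $-2/3$, so it passes through a singular point of $X^0$. Hence $C$ meets the rest of $B$, which forces $P\cdot C=-1$ and $(B-2C)\cdot C=2$. In particular $C$ meets at most one other component of $B_2$. So $X^0$ has at least $\frac12b_2$ singular points.

The required subspace is spanned by the classes $C'-C''$ and by one curve over each singular point of $X^0$. These classes are mutually orthogonal and have negative squares.
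\end{proof}

\tpoint{Lemma}\label{rank}{\em We have $\rho\leq3$.}

\begin{proof}
We run the minimal model program for $(Y,\frac16B)$, whose log canonical class is $\frac13P$. This is possible for any $\mathbb{Q}$-factorial surface with a boundary \cite{fujino}. We claim that only $(-2)$-curves are contracted.

Suppose this holds up to the stage $h:Y\to\overline{Y}$. Write $P=P_0+N$, where $P_0=h^*h_*P$ and $N$ is effective and contracted by $h$. Since $K=h^*K_{\overline{Y}}$, we have $\frac12B-N=h^*h_*(\frac12B)$. Thus
\[ 0\leq N\leq\tfrac12B,\qquad P_0\equiv3K+(\tfrac12B-N). \]
Let $\Gamma\subset Y$ be the strict transform of the next curve to be contracted, so that $\Gamma^2<0$ and $P_0\cdot\Gamma<0$. As in \eqref{adjunction}, $\Gamma$ is a $(-1)$-curve or a $(-2)$-curve. Suppose it is a $(-1)$-curve. Together with the $(-2)$-curves contracted by $h$ it spans a negative definite lattice, so its intersection number with their sum is at most one. Then $P_0\cdot\Gamma\geq1-N\cdot\Gamma\geq0$, a contradiction. This proves the claim.

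Now let $h$ be the end of the program. Since $N\cdot K=0$ and $N^2=N\cdot P$, Lemma \ref{negative} gives
\[ 2\nu=P_0(P_0-K)+N\cdot P\geq P_0(P_0-K)-\tfrac12b_1-b_2. \]
We also have
\begin{equation}\label{two}
n\leq3-\nu,\qquad n+1-\rho=\dim\ker f_*\geq b_1+\tfrac12b_2.
\end{equation}
Together these yield
\begin{equation}\label{rhobound}
\rho\leq4-\tfrac12P_0(P_0-K).
\end{equation}

Suppose $\rho\geq4$. By Lemma \ref{ruling}, the program does not end with a fibration over a curve. Two possibilities remain.

If $P_0$ is nef, then $3P_0(P_0-K)=2P_0^2+P_0\cdot(\frac12B-N)\geq0$. So $\rho=4$ and $P_0(P_0-K)=0$. Since $K^2=6$, the class $-K$ is big, and hence $P_0\equiv0$.

Otherwise $\overline{Y}$ has Picard number one and $-h_*P$ is ample. Then $-K_{\overline{Y}}$ is ample, and $P_0\equiv\theta K$ with $\theta>0$. Now \eqref{rhobound} reads $\rho\leq4+\frac12\theta(1-\theta)(10-\rho)$, which forces $\theta\leq1$ and $\rho=4$.

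In either case $\rho=4$ and $P_0\equiv\theta K$ with $0\leq\theta\leq1$. The right side of \eqref{rhobound} is then at most $4+\frac34$. So we reach a contradiction if either inequality in \eqref{two} can be improved by one. In case (II) the first one can. In case (I), the class $e=f_*K_X\equiv(2\theta-3)K+2N$ is big. Therefore $3K_X-f^*e$ is an element of $\ker f_*$ that is not orthogonal to $L$. By Lemma \ref{negative}, this improves the second.
\end{proof}

\tpoint{Proposition}\label{plane}{\em The model $Y$ is $\PP^2$.}

\begin{proof}
Suppose $\rho=3$. Then $Y$ has a ruling with one singular fiber $\Gamma+\Gamma'$, and a section $\Theta$ meeting $\Gamma$ with $\Theta^2=-j<0$. Let $x,y,z$ be the degrees of $P$ on $\Theta,\Gamma,\Gamma'$. We have $y,z\geq1$. By Lemma \ref{negative}, $x\geq0$ unless $(j,x)=(2,-1)$. Computing in the basis $\Theta,\Gamma,\Gamma'$ gives
\begin{align*}
-K\cdot P&=2x+(j+2)y+(j+1)z\geq5,\\
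P^2&=(y+z)\bigl(2x+j(y+z)\bigr)-z^2\geq(y+z)^2-z^2\geq3.
\end{align*}
So $\nu\geq4$ and $n<0$, which is absurd.

Suppose $\rho=2$. Then $Y=\FF_j$, with fiber $F$ and a section $\Theta$ of square $-j$. Put $t=P\cdot F\geq0$ and $u=P\cdot\Theta+\frac12jt$. If $j=0$, choose the ruling so that $t\leq u$. Lemma \ref{ruling} shows that $n\geq1$, so
\[ \nu=tu+t+u\leq2. \]
When $j=2$, every sum $\sum m_i(D)$ is even by \eqref{linear}. Applying \eqref{quadratic} to $F$ and $\Theta$, we see that the $m_i(F)$ are not all odd. As the number of odd ones is positive and even, $n\geq3$ in this case.

If $t\geq1$, then $u\leq\frac12$. On the other hand $u\geq t$ for $j=0$, $u\geq t-1$ for $j=2$, and $u\geq\frac32$ for all other $j$. This leaves $(j,t,u)=(2,1,0)$, where $n\leq2$, a contradiction.

So $t=0$ and $\sum m_i(F)=6$. Also $n\leq3-u\leq4$, and $n=4$ requires $j=2$. The nonzero $m_i(F)$ therefore form one of the vectors
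\[ (2,2,1,1),\quad(3,2,1),\quad(4,1,1),\quad(3,3),\quad(5,1), \]
with $a(F)^2L^2=10,14,18,18,26$. Only the last is compatible with our assumptions on $L^2$. For it we have $a(F)=1$, and case (I) holds, so $n=3-u$.

Put $D=\Theta-a(\Theta)F$ and $w_i=m_i(D)$. Then $a(D)=0$, $P\cdot D=u$ and $K\cdot D=-2-D^2$. Formulas \eqref{linear} and \eqref{quadratic} give
\[ 5w_1+w_2=-3,\qquad \sum w_i(w_i+1)=2u+6=12-2n. \]
By the first equation, $w_1(w_1+1)+w_2(w_2+1)$ is either $6$ or at least $58$, so it is $6$. For $i\geq3$ we have $w_i=m_i(D+kF)\geq1$, since $D+kF$ is ample for large $k$. Hence $12-2n\geq6+2(n-2)$, and so $n=2$. The second equation then reads $6=8$.
\end{proof}

\tpoint{Proposition}\label{list}{\em We have $g\in\{9,12,16,17,19,20,23,28,63\}$. After a Cremona transformation of the plane, the given map is defined by a net in $|L|$.}

\begin{proof}
Let $H=aL-\sum m_iE_i$ be the pullback of a line, and let $d=\deg\delta$. Then
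\[ m_i\geq1,\qquad\sum m_i=2d-9,\qquad a^2L^2=3+\sum m_i^2. \]
The last equation shows that $n\geq1$. Since $3-\nu=3-\frac12(d-6)(d-9)$, we get $5\leq d\leq10$. In case (I) the possibilities are as follows.
\[
\begin{array}{c|c|l|l}
d&n&(m_i)&a^2L^2\\ \hline
5&1&(1)&4\\
6&3&(1,1,1)&6\\
7&4&(2,1,1,1)&10\\
8&4&(2,2,2,1),\ (3,2,1,1),\ (4,1,1,1)&16,\ 18,\ 22\\
9&3&(3,3,3),\ (4,3,2),\ (4,4,1),\ (5,2,2)&30,\ 32,\ 36,\ 36\\
 & &(5,3,1),\ (6,2,1),\ (7,1,1)&38,\ 44,\ 54\\
10&1&(11)&124
\end{array}
\]
Since $L^2$ is even and at least $8$, either $a=1$, or $(a,L^2)=(2,8)$ and $(m_i)=(4,3,2)$. It remains to exclude this last possibility, and case (II).

Suppose $H=2L-4E_1-3E_2-2E_3$ with $L^2=8$. By Riemann--Roch, $L-2E_1-E_2-E_3$ is effective, and it has degree $3$ on $H$. Let $C=L-\sum c_iE_i$ be its non-exceptional component. The center of $E_1$ is a point of $S$, since $m_1$ is the largest multiplicity, so $c_1\geq2$. We have
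\[ 1\leq H\cdot C=16-4c_1-3c_2-2c_3\leq3,\qquad p_a(C)=5-\sum\tbinom{c_i}{2}. \]
Thus $p_a(C)\geq2$, unless $(c_i)=(2,0,3)$, when $p_a(C)=1$ and $H\cdot C=2$. In no case can $C$ map birationally onto a plane curve of degree $H\cdot C$. So $f(C)$ is a line and $H\cdot C\geq2$.

Consequently $H-C$ is effective, and its non-exceptional component $C'=L-\sum c_i'E_i$ has $H\cdot C'=1$. Then $C'\cong\PP^1$, so $\sum\binom{c'_i}{2}=5$, and $(c_i')$ is a permutation of $(3,2,2)$. This gives $H\cdot C'<0$, a contradiction.

In case (II) we have $L^2=8$, and $n$ is smaller than the value in the table. The only solutions of $8a^2=3+\sum m_i^2$ are then $(m_i)=(2,1)$ with $a=1$, and $(m_i)=(5,2)$ with $a=2$. The contracted curve $L-c_1E_1-c_2E_2$ must satisfy $2c_1+c_2=8$ or $5c_1+2c_2=16$, respectively. But $c_1+c_2\leq4$, and $c_1\leq3$ because its arithmetic genus is nonnegative. Neither equation has such a solution.
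\end{proof}

\section{Infinitesimal Analysis}
\label{infinitesimal}

We turn to existence, and drop the standing assumptions of the previous sections. Let $Y$ be a smooth rational surface containing disjoint smooth rational curves $\varepsilon_1,\dots,\varepsilon_n$ of square $-3$. Put $\varepsilon=\sum\varepsilon_i$, and suppose that
\[ \varepsilon+2A\sim-3K_Y. \]
Here either $n=3$ and $A=0$, or $n=4$ and $A$ is a smooth rational curve of square $-6$ disjoint from $\varepsilon$. Then $K_Y^2=-1$ or $-4$, respectively.

Put $M_1=-K_Y$ and $M_2=-2K_Y-A$, so that $3M_1\sim\varepsilon+2A$ and $3M_2\sim2\varepsilon+A$. These data define a smooth cyclic triple cover $f:X\to Y$, branched along $\varepsilon+A$, with
\[ f_*\Oh_X=\Oh_Y\oplus\Oh_Y(-M_1)\oplus\Oh_Y(-M_2) \]
(see \cite{pardini}). We say that the three summands have {\em weights} $0,1,2\in\ZZ/3$. A subscript $j$ will denote the weight $j$ part of any space on which the Galois group acts.

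Write $f^*\varepsilon_i=3E_i$. The $E_i$ are disjoint $(-1)$-curves, and the ramification formula gives $K_X=\sum E_i$. Let $\pi:X\to S$ be their contraction. The surface $S$ has trivial canonical class and Euler number $24$, so it is a K3 surface. It carries an automorphism of order three, and belongs to one of the families classified in \cite{as}.

Near $E_i$ the cover is $u=z^3$, with $z$ of weight one. If $t$ is a coordinate along $\varepsilon_i$, the $2$-form is a unit times $z\,dz\wedge dt$. So it has weight two, and $H^2(\Oh_S)$ has weight one. The perfect pairing $H^1(T_S)\times H^{1,1}(S)\to H^2(\Oh_S)$ therefore makes $H^1(T_S)_j$ dual to $H^{1,1}(S)_{1-j}$.

For $D\in\Pic(Y)$, put $L_D=\pi_*f^*D$ and $m(D)=(D\cdot\varepsilon_i)_i$. The class $L_D$ is invariant, and
\begin{equation}\label{pairing}
L_D\cdot L_{D'}=3D\cdot D'+m(D)\cdot m(D').
\end{equation}

\tpoint{Lemma}\label{picard}{\em Let $\{S_t\}$ be a deformation of $S$ over a smooth germ, and let $U\subset H^1(T_S)$ be the image of its Kodaira--Spencer map. Let $t$ be very general.
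\begin{itemize}
\item[(i)] If $U\supset H^1(T_S)_0$, then $\Pic(S_t)\subset H^2(S,\ZZ)$ consists of invariant classes.
\item[(ii)] If moreover $U$ contains $\{\theta\in H^1(T_S)_1:\theta\cdot\lambda=0\}$ for a nonzero invariant class $\lambda\in\Pic(S)$, then $\Pic(S_t)\subset\mathbb{Q}\lambda$.
\end{itemize}}

\begin{proof}
An integral class $c$ that has type $(1,1)$ at a very general point has type $(1,1)$ on the whole germ. Hence $U\cdot c=0$. Decompose $c=c_0+c_1+c_2$ by weight. In (i), duality gives $c_1=0$, and then $c_2=\overline{c_1}=0$. In (ii), duality shows further that $c_0$ is proportional to $\lambda$.
\end{proof}

\tpoint{Definition} A blow-up $\sigma:Y\to\Sigma$ of distinct points is {\em admissible} in either of the following cases.
\begin{itemize}
\item[(i)] $\Sigma=\PP^2$, and $A$ is zero or the strict transform of a line. We let $D_1$ be the pullback of a line.
\item[(ii)] $\Sigma=\PP^1\times\PP^1$, $A=0$, and the pullbacks $D_1,D_2$ of the two rulings satisfy $L_{D_1}=L_{D_2}$.
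\end{itemize}
In both cases we put $\lambda=L_{D_1}$ and $\varphi=\sigma\circ f$. By \eqref{pairing}, $\lambda^2>0$.

\tpoint{Lemma}\label{surjective}{\em If $\sigma$ is admissible, then $d\varphi:H^1(T_X)_2\to H^1(\varphi^*T_\Sigma)_2$ is surjective.}

\begin{proof}
We first compute the subsheaf $(f_*T_X)_2$ of $(f_*f^*T_Y)_2=T_Y(-M_2)$. Write the cover locally as $(t,z)\mapsto(t,u=z^3)$.

Along $\varepsilon$, the function $z$ has weight one and $z^2$ generates $\Oh_Y(-M_2)$. The vector fields of weight two are generated by $z^2\partial_t$ and $\partial_z=3z^2\partial_u$. Along $A$, the function $z$ has weight two and generates $\Oh_Y(-M_2)$. The vector fields of weight two are generated by $z\partial_t$ and $z^2\partial_z=3zu\partial_u$. Hence
\[ (f_*T_X)_2=T_Y(-\log A)(-M_2). \]
It therefore suffices to show that $H^1(\mathcal{N}(-M_2))=0$, where $\mathcal{N}$ is the cokernel of $T_Y(-\log A)\to\sigma^*T_\Sigma$.

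Let $\Gamma$ be a curve contracted by $\sigma$ and disjoint from $A$. Near $\Gamma$ we have $\mathcal{N}=\Oh_\Gamma(1)$. Since $M_2\cdot\Gamma=2$, this contributes $\Oh_\Gamma(-1)$, which has no cohomology.

If $A\neq0$, the rest of the support of $\mathcal{N}$ is the union of $A$ and the seven contracted curves $\Gamma$ that meet it. Near a point of $A\cap\Gamma$, write $\sigma(t,v)=(t,u=tv)$ with $A=\{v=0\}$. The generators $\partial_t$ and $v\partial_v$ map to $\partial_t+v\partial_u$ and $tv\partial_u$. So $\mathcal{N}$ is a line bundle on this reduced union. It has degree one on each $\Gamma$, and it restricts on $A$ to the normal bundle of a line.

Now $M_2\cdot\Gamma=1$ and $M_2\cdot A=-2$. So on this union $\mathcal{N}(-M_2)$ surjects onto $\Oh_A(3)$ with kernel $\bigoplus\Oh_\Gamma(-1)$, and it has no $H^1$.
\end{proof}

\tpoint{Proposition}\label{deform}{\em If $\sigma$ is admissible, then $S$ deforms to a projective K3 surface $S_t$ that has a rational map of degree three to $\Sigma$ and satisfies
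\[ \Pic(S_t)=\mathbb{Q}\lambda\cap H^2(S,\ZZ). \]}

\begin{proof}
Put $H_k=f^*D_k$. Its cohomology is the sum of the cohomologies of $D_k$, $D_k-M_1$ and $D_k-M_2$. The first of these has no higher cohomology. The second, $D_k+K_Y$, has no cohomology at all. The third has no sections. Also $H^2(H_k)=0$, since $H_k$ moves and $K_X$ does not.

Thus $H^0(H_k)=H^0(D_k)$ has weight zero, and $H^1(H_k)$ has weight two. Since $H^1(\Oh_X)=0$ and $H^2(\Oh_X)$ has weight one, the Euler sequence gives
\[ \dim H^1(\varphi^*T_\Sigma)_2=\sum_k h^0(H_k)\,h^1(H_k)=:c. \]

The Kuranishi space of $X$ is smooth and parameterizes deformations of $S$ together with $n$ points. The map $H^1(T_X)\to H^1(T_S)$ is surjective and preserves weights. Let $\mathcal{D}$ be the smooth hypersurface on which $\lambda$ keeps type $(1,1)$. Its tangent space is
\[ T\mathcal{D}=H^1(T_X)_0\ \oplus\ \{\theta\in H^1(T_X)_1:\theta\cdot\lambda=0\}\ \oplus\ H^1(T_X)_2. \]
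Each $H_k$ differs from $\pi^*\lambda$ by a combination of the $E_i$, so it extends over $\mathcal{D}$. The cohomology of the extension is computed by an $h^1(H_k)\times h^0(H_k)$ matrix of functions vanishing at the origin. The entries of these matrices define the subspace $\mathcal{Z}\subset\mathcal{D}$ over which all sections of all the $H_k$ extend. So $\mathcal{Z}$ is defined by $c$ equations.

A vector $\theta\in T\mathcal{D}$ is tangent to $\mathcal{Z}$ exactly when $\varphi$ extends to the corresponding first-order deformation of $X$, that is, when $d\varphi(\theta)=0$ in $H^1(\varphi^*T_\Sigma)$. Hence $d\varphi$ has rank at most $c$ on $T\mathcal{D}$. By Lemma \ref{surjective}, it already has rank $c$ on the summand of weight two. It follows that $\mathcal{Z}$ is smooth. Since $d\varphi$ preserves weights, it also follows that $T\mathcal{Z}$ contains the other two summands of $T\mathcal{D}$.

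Lemma \ref{picard} now gives the Picard group of $S_t$ for very general $t\in\mathcal{Z}$. This surface is projective because $\lambda^2>0$. The extended sections remain free of base points, so they define a morphism $X_t\to\Sigma$ of degree three.
\end{proof}

It remains to find admissible blow-ups. When $\lambda$ is primitive, the surface $S_t$ has genus $\frac12\lambda^2+1$.

\tpoint{Lemma}\label{four}{\em There are admissible blow-ups with $\lambda$ primitive of square $16$, $18$ and $22$.}

\begin{proof}
We use three configurations, each consisting of six points and four irreducible plane curves.
\begin{itemize}
\item[(a)] Take three points $p_i$ on a line and three general points $q_i$. The curves are the three conics through all the $q_i$ and two of the $p_i$, and the line.
\item[(b)] Take a nodal cubic, and two general lines through one of its smooth points. The points are the node and the five points in which the lines meet the cubic. The curves are the cubic, the conic through the node and the four points lying on only one line, and the two lines.
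\item[(c)] Take the vertices of a triangle and a general point $r_i$ on each side. The curves are a quartic that is double at the $r_i$ and passes through the vertices, and the three sides. To obtain the quartic, apply the quadratic transformation centered at the $r_i$, and pull back a general conic through the images of the vertices.
\end{itemize}
The conics in (a) and (b) are smooth, since no three of their five points are collinear.

In each case the four curves have total degree seven, and total multiplicity three at each of the six points. Blow up these points, and also the seven points in which a general line meets the curves. The five strict transforms have arithmetic genus zero and pairwise intersection zero. The four curves give $(-3)$-curves $\varepsilon_i$, the general line gives a $(-6)$-curve $A$, and $\varepsilon+2A\sim-3K_Y$.

The vector $m(D_1)$ is $(2,2,2,1)$, $(3,2,1,1)$ or $(4,1,1,1)$. By \eqref{pairing}, $\lambda^2$ is $16$, $18$ or $22$. In (a), the curve $\Gamma$ over $p_1$ has $\lambda\cdot L_\Gamma=5$. In (b), the curve $\Gamma$ over the node has $\lambda\cdot L_\Gamma=8$. In (c), $\lambda^2$ is squarefree. So $\lambda$ is primitive in each case.
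\end{proof}

\tpoint{Lemma}\label{three}{\em There are admissible blow-ups with $\lambda$ primitive of square $14$, $30$, $32$, $36$, $38$, $44$ and $54$.}

\begin{proof}
Consider the del Pezzo surface $w^2=x^3y+y^3z+z^3x$ of degree two. The coordinate lines lift to three cuspidal anticanonical curves. Each has its cusp over one coordinate point, and passes smoothly through the point over another. Blow up these three points. The strict transforms are disjoint smooth rational $(-3)$-curves $\varepsilon_i$ with $\varepsilon\sim-3K_Y$.

Composing with a blow-down of the del Pezzo surface gives $\sigma:Y\to\PP^2$. Let $\ell$ be the pullback of a line, and $\Gamma_1,\dots,\Gamma_{10}$ the total exceptional classes. We write vectors as strings of digits. Then $m(\ell)=333$, and the vectors $m(\Gamma_j)$ are $210$, $021$, $102$, and seven copies of $111$.

We may assume that $Y$ has no $(-2)$-curves. Indeed, deform $S$ together with its automorphism. The base of this deformation is smooth, with tangent space $H^1(T_S)_0$. Blowing up the three fixed points and taking the quotient deforms $(Y,\varepsilon)$. The morphism $\sigma$ deforms as well, since $H^1(Y,\ell)=0$. By Lemma \ref{picard}(i), every divisor class on a very general member is invariant. But a $(-2)$-curve on $Y$ would miss $\varepsilon$, and so would lift to three disjoint $(-2)$-curves permuted by the automorphism.

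An irreducible curve other than the $\varepsilon_i$ has $K_Y\cdot C=-\frac13\varepsilon\cdot C\leq0$. So the negative curves on $Y$ are now the $\varepsilon_i$ and $(-1)$-curves. Consequently, a birational morphism from $Y$ to a smooth surface that contracts no $\varepsilon_i$ is a blow-up of distinct points. In particular $\sigma$ is admissible, with $\lambda^2=30$.

Next we change $\sigma$ by quadratic transformations. If the three centers have vectors $\alpha,\beta,\gamma$, then $m=m(\ell)$ is replaced by $m'=2m-\alpha-\beta-\gamma$. The three vectors are replaced by $m-\beta-\gamma$, $m-\alpha-\gamma$ and $m-\alpha-\beta$. The result is admissible whenever $m'$ has positive entries. (If the centers were collinear, their line would be some $\varepsilon_i$, with $m_i'=-1$.) We obtain the following.
\[
\begin{array}{c|c|c|c|c}
m&\text{centers}&m'&\text{new vectors}&\lambda^2\\ \hline
333&111,\ 111,\ 210&234&012,\ 012,\ 111&32\\
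234&111,\ 111,\ 102&144&021,\ 021,\ 012&36\\
234&111,\ 111,\ 111&135&012,\ 012,\ 012&38\\
135&111,\ 021,\ 012&126&102,\ 012,\ 003&44\\
126&111,\ 012,\ 012&117&102,\ 003,\ 003&54
\end{array}
\]

For the square $14$, return to the first morphism and take $D_1=\ell-\Gamma_1$ and $D_2=\ell-\Gamma_2$. These define a birational morphism to $\PP^1\times\PP^1$, and $m(D_1)=123$, $m(D_2)=312$. By \eqref{pairing},
\[ L_{D_1}^2=L_{D_2}^2=L_{D_1}\cdot L_{D_2}=14. \]
The Hodge index theorem gives $L_{D_1}=L_{D_2}$, so this morphism is admissible.

Finally we check primitivity. Since the lattice is even, only the squares $32$, $36$ and $54$ need attention. For $32$, a curve with $m(\Gamma)=111$ has $\lambda\cdot L_\Gamma=9$, so $\lambda$ is primitive.

In the other two cases, suppose $\lambda=3\mu$. The class $\mu$ is invariant under a cyclic group, so it is represented by an invariant divisor. Hence $\mu=L_D$ for some $D$. The entries of $m(D)$ have sum $-3K_Y\cdot D$, so $\mu^2\equiv m(D)\cdot m(D)\not\equiv1\pmod3$. This excludes $\lambda^2=36$. For $\lambda^2=54$, a curve with $m(\Gamma)=003$ has $\mu\cdot L_\Gamma=7$, whereas \eqref{pairing} makes this number divisible by three.
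\end{proof}

We can now state and prove the main result in full.

\tpoint{Main Theorem}\label{maintheorem}{\em Let
\[ \mathcal{G}=\{3,4,6,8,9,10,12,16,17,19,20,23,28\}. \]
For complex K3 surfaces $S$ with $\Pic(S)=\ZZ L$ and $L^2=2g-2>0$, the following hold.
\begin{itemize}
\item[(i)] For every $g\in\mathcal{G}$ there is such a surface with $\irr(S)=3$.
\item[(ii)] If $\irr(S)=3$, then $g\in\mathcal{G}$ or $g=63$.
\item[(iii)] In genus $9$ there are such surfaces with $\irr(S)=3$ and with $\irr(S)=4$. Thus the degree of irrationality of a K3 surface is not determined by its Picard lattice.
\item[(iv)] In genus $8$ there is such a surface with $\irr(S)<\irr_L(S)$.
\end{itemize}}

\begin{proof}
If $g=2$, then $S$ is a double plane. If $g\geq3$, then $S$ has no nontrivial birational automorphism \cite[Corollary 15.2.12]{huybrechts}, so $\irr(S)\geq3$.

(i) For $g=3$, project the quartic from one of its points. For $g=4$, project from a general line on the quadric containing $S$. The case $g=6$ is due to Moretti \cite{moretti}. The other ten genera follow from Proposition \ref{deform} and Lemmas \ref{four} and \ref{three}.

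(ii) If $g\notin\{3,4,6,8,10\}$, apply Proposition \ref{list}.

(iii) A surface with $\irr(S)=3$ exists by (i). By Proposition \ref{list}, every such surface has $\irr_L(S)=3$. A very general surface of genus $9$ has Picard rank one and $\irr_L(S)=4$ \cite[Theorem A]{mr}. It therefore has $\irr(S)=4$.

(iv) Every surface of Picard rank one and genus $8$ has $\irr_L(S)=4$ \cite[Theorem B]{mr}. Now apply (i).
\end{proof}

\bpoint{Closing remarks} We have not decided whether genus $63$ occurs. By Proposition \ref{list}, an example would carry a net in $|L|$ with a single base point, of multiplicity $11$, and the branch divisor would have degree $20$. The covers of Section \ref{infinitesimal} give branch divisors of degree at most $18$ in the plane, so a different construction would be needed. It would also be interesting to describe the irreducible components of the locus $\irr=3$ in the other genera of the theorem, and to extend the classification to higher Picard rank. By part (iii), such a description must involve conditions that are not of Noether--Lefschetz type.

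\end{document}
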